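\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\SWF}{\mathrm{SWF}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hq}{\mathbf{H}}
\newcommand{\tR}{\widetilde{\mathbf{R}}}
\newcommand{\CP}{\mathbf{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Casson handles and the Seiberg--Witten obstruction to sliceness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note we determine which Casson handles can be shown to contain no smooth core disk by the Seiberg--Witten Floer spectra of the associated $3$-manifolds. The known obstruction is the following theorem of Rudolph, which Akbulut and Matveyev reproved and extended by means of Stein domains and the adjunction inequality:

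\begin{thm}[\cite{R}, \cite{AM}]\label{pos}
If a knot has a Legendrian representative with $tb\geq 0$, then none of its iterated positive Whitehead doubles is slice.
\end{thm}

It follows that a Casson handle is exotic if its signed tree has an infinite branch, starting at the root, all of whose edges have the same sign (\cite{Bi}, \cite[\S 9.4]{GS}). It is not known whether every Casson handle is exotic. It is also not known whether a knot with a slice Whitehead double has to be slice (\cite[Problem 1.38]{K}). Both problems lead to iterated doubles in which clasps of both signs occur.

Such a knot bounds null-homologous disks in punctured $\CP$ and in punctured $\CPb$. So every invariant which is monotone under definite cobordisms vanishes on it (compare \cite{CHH}, \cite{L}). This argument does not apply to the $\Pin$-equivariant invariants behind the $10/8$-theorem, because $\CP$ is not spin. For example the figure-eight knot also bounds both kinds of disk, and these invariants show that it is not slice. We prove that for mixed doubles the whole $\Pin$-equivariant obstruction vanishes, in every $3$-manifold into which the knot can be spliced. The terms used in the statement are defined in Section 2.

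\begin{thm}\label{main}
Let $T$ be the signed tree of a Casson handle, and let $T_n$ be its first $n$ stages.
\begin{enumerate}
\item If $T$ has an infinite branch of constant sign starting at the root, then for every $n$ some $T_n$-link is not Seiberg--Witten slice.
\item If $T$ has no such branch, then for all large $n$ every $T_n$-link is Seiberg--Witten slice.
\end{enumerate}
\end{thm}

Part (1) is essentially Theorem \ref{pos}. Part (2) is new, and it says that nothing beyond Theorem \ref{pos} can be obtained in this way. We also show that the involutive knot Floer class of an iterated double is trivial as soon as each sign occurs twice. These results fall short of solving either of the two problems above: we do not decide whether the knots and links in question are slice.

We need two facts from gauge theory. Let $G=\Pin$, and let $\tR$ be the sign representation of $G/S^1=\Z/2$.

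\begin{thm}[\cite{M1}, \cite{M3}]\label{maps}
Let $W$ be a cobordism from $Y_0$ to $Y_1$, where the $Y_i$ are rational homology spheres and $b_1(W)=0$.
\begin{itemize}
\item A $\mathrm{Spin}^c$ structure $\ft$ on $W$ gives a stable $S^1$-map
$$\Psi(W,\ft):\Sigma^{d\C}\SWF(Y_0)\to\Sigma^{b^+\R}\SWF(Y_1),\qquad d=(c_1(\ft)^2-\sigma(W))/8 .$$
If $b^+(W)=0$, it has degree $\pm1$ on the $S^1$-fixed sets.
\item If $\ft$ is a spin structure, $\Psi(W,\ft)$ is the restriction of a stable $G$-map
$$\Sigma^{-\frac{\sigma(W)}{16}\Hq}\SWF(Y_0)\to\Sigma^{b^+\tR}\SWF(Y_1),$$
which has degree $\pm 1$ on the $G$-fixed sets.
\end{itemize}
\end{thm}

\begin{thm}[\cite{Ba}, \cite{M2}, \cite{KLS}]\label{sum}
If $X$ is closed and simply connected, then $\Psi(W\#X)$ is the smash product of $\Psi(W)$ with the Bauer--Furuta invariant of $X$. For $X=\CPb$ with $c_1^2=-1$ this invariant is an equivalence $S^0\to S^0$. For $X=S^2\times S^2$ with $c_1=0$ it is the inclusion $S^0\to S^{\R}$, which is $S^1$-equivariantly null-homotopic.
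\end{thm}

A Whitehead clasp can be removed in two independent ways: by a blow-up, which is definite but not spin, and by a sum with $S^2\times S^2$, which is spin but not definite. After giving the definitions, we will combine the two into a single map which behaves as if it came from a definite spin cobordism.

\section{Definitions}

We first recall the setting of \cite{M3} and \cite{S}. Stable $G$-maps are taken with respect to suspensions by $\R$, $\tR$ and the quaternions $\Hq$. Their restrictions to $S^1$ are stable with respect to $\R$ and $\C$. A spin rational homology sphere $(Y,\s)$ has a Floer spectrum $\SWF(Y,\s)$ in this category, and its $S^1$-fixed set is stably $S^0$. A \emph{local map} is a stable $G$-map $\SWF(Y_0)\to\SWF(Y_1)$ which is an equivalence on the $S^1$-fixed sets. Two spectra are \emph{locally equivalent} if there are local maps in both directions. By Theorem \ref{maps}, spin homology cobordant manifolds have locally equivalent spectra. The Fr\o yshov invariant $\delta$ and Manolescu's invariants $\alpha,\beta,\gamma$ (\cite{M3}) and $\kappa$ (\cite{M4}) depend only on the local equivalence class.

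For a link $L\subset S^3$ let $E_L$ be its exterior, with the boundary tori parametrized by meridians and Seifert longitudes. Let $O$ be the unlink with the same number of components. Given a compact oriented $3$-manifold $N$ whose boundary is identified with $\partial E_O$, put
$$N(L)=N\cup E_L .$$
Dehn surgeries on $L$, and surgeries on satellites of $L$, have this form. If $N(L)$ is a rational homology sphere then $H_1(N)\to H_1(N(L))$ is onto, so a spin structure on $N(L)$ is determined by its restriction to $N$.

We call a link $L$ with vanishing linking numbers \emph{Seiberg--Witten slice} if $\SWF(N(L),\s)$ and $\SWF(N(O),\s)$ are locally equivalent for every $N$ such that $N(O)$ is a rational homology sphere, and for every spin structure $\s$. Here spin structures are matched by their restrictions to $N$. If $L$ bounds disjoint smooth disks in $B^4$, then $N(L)$ is homology cobordant to $N(O)$, so $L$ is Seiberg--Witten slice.

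For a framed knot $a$ with tubular neighborhood $V$, let $\Wh_{\pm}(a)\subset V$ be its Whitehead double with positive or negative clasp. Null-homologous knots are always given their Seifert framing. The \emph{clasp circle} $c\subset V$ is a small unknot around the two oppositely oriented strands of the clasp. We frame it by $-1$ for $\Wh_+$ and by $+1$ for $\Wh_-$. We will use two standard properties, both of which can be seen from the Borromean rings:
\begin{itemize}
\item[(a)] Blowing down $c$ turns $\Wh_\pm(a)$ into an unknot lying in a ball in $V$.
\item[(b)] If $a$ is a $0$-framed unknot, then $\Wh_\pm(a)\cup c$ is an unlink.
\end{itemize}

To a finite rooted tree $T$ with signed edges we associate a handlebody $H_T$ and a knot $C_T\subset H_T$. If $T$ has no edges, $H_T$ is a solid torus and $C_T$ is its framed core. Otherwise let the edges at the root have signs $\epsilon_1,\dots,\epsilon_k$ and carry the subtrees $T^1,\dots,T^k$, and put
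$$H_T=H_{T^1}\natural\cdots\natural H_{T^k},\qquad C_T=\Wh_{\epsilon_1}(C_{T^1})\#\cdots\#\Wh_{\epsilon_k}(C_{T^k}).$$
Then $H_T\times[0,1]$ is the Casson tower with tree $T$, and $C_T\times\{1\}$ is its attaching circle (\cite[\S 6.1]{GS}, \cite{CP}). The knot $C_T$ lies in a smaller handlebody $H'_T\subset H_T$, the boundary sum of tubular neighborhoods of the $C_{T^i}$, and it is null-homotopic in $H'_T$. Hence, if every $T^i$ has an edge, the map $\pi_1(H'_T)\to\pi_1(H_T)$ is trivial.

A \emph{$T$-link} is a link obtained by embedding a finite cover of $H_T$ in $S^3$ and taking the preimage of $C_T$. If the attaching circle bounds a smooth disk in the tower, then every $T$-link is slice. In particular, if a Casson handle with tree $T$ is standard, then every $T_n$-link is slice for all large $n$.

The next lemma removes a suspension by $\tR$. The cofibre sequence in its proof was used by J.~Lin \cite{Li} to study stabilizations.

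\begin{lem}\label{divide}
Let $X$ and $X'$ be Floer spectra of spin rational homology spheres. Suppose that there are
\begin{itemize}
\item a stable $G$-map $f:X\to\Sigma^{\tR}X'$ which has degree $\pm1$ on the $G$-fixed sets and is null-homotopic as an $S^1$-map, and
\item a stable $S^1$-map $h:X\to X'$ which has degree $\pm1$ on the $S^1$-fixed sets.
\end{itemize}
Then there is a local map $X\to X'$.
\end{lem}

\begin{proof}
Put $Z=\Sigma^{\tR}X'$. Smash the cofibre sequence $(G/S^1)_+\to S^0\to S^{\tR}$ with $X$. Since $[(G/S^1)_+\wedge A,Z]^G=[A,Z]^{S^1}$, we get an exact sequence
$$[\Sigma X,Z]^{S^1}\stackrel{\partial}{\longrightarrow}[\Sigma^{\tR}X,Z]^G\longrightarrow[X,Z]^G\longrightarrow[X,Z]^{S^1},$$
whose last arrow is restriction. So $f$ extends to a $G$-map $g:\Sigma^{\tR}X\to Z$.

On the $S^1$-fixed sets, $g$ is a stable $\Z/2$-map $S^{\tR}\to S^{\tR}$. Such a map is determined by its degree $m$ and its degree $m_0$ on the fixed set, and $m\equiv m_0 \pmod 2$. It is an equivalence when $m$ and $m_0$ are both $\pm1$. Because $g$ extends $f$, we have $m_0=\pm1$, and so $m$ is odd.

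As an $S^1$-spectrum $Z$ is $\Sigma X'$, so $h$ defines an element $\partial h\in[\Sigma^{\tR}X,Z]^G$. On the $S^1$-fixed sets, $\partial h$ collapses $S^0\subset S^{\tR}$ to the base point and maps each of the two remaining arcs with degree $\pm1$. The generator of $\Z/2$ exchanges the arcs and reverses the orientations of both the source and the target, so these two degrees are equal. Thus $\partial h$ has $m=\pm2$ and $m_0=0$. For a suitable integer $k$ the map $g+k\,\partial h$ has $m=1$ and $m_0=\pm1$. Its desuspension by $\tR$ is a local map.
\end{proof}

\section{Applications}

\subsection{}
We begin with the removal of one clasp. Let $H$ be a handlebody, possibly a ball, and let $a\subset H$ be a knot which is null-homotopic in $H$. Let $t_0$ be a trivial framed arc in a collar of $\partial H$. Let $t$ be a band sum of $t_0$ with $\Wh_\epsilon(a)$, along a band which meets the tubular neighborhood $V$ of $a$ only in a short radial piece. Write $P$ and $P_0$ for the exteriors of $t$ and $t_0$ in $H$. The framings of the arcs identify $\partial P$ with $\partial P_0$. We call $P$ a \emph{clasp block} of sign $\epsilon$.

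Suppose that a closed oriented $3$-manifold $M$ contains $P$. Let $M_0$ be obtained from $M$ by replacing $P$ with $P_0$.

\begin{prop}\label{two}
There are cobordisms $W_c$ and $W_A$ from $M$ to $M_0$, which are products outside $P$, with the following properties.
\begin{enumerate}
\item $W_c$ consists of one $2$-handle, attached along a null-homologous knot with framing $-\epsilon$.
\item $W_A$ consists of two $2$-handles, attached along null-homologous $0$-framed knots with linking number one.
\item There is a diffeomorphism
$$W_A\,\#\,Q\;\cong\;W_c\,\#\,(S^2\times S^2)$$
which is the identity on $M$, where $Q=\CPb$ if $\epsilon=+$ and $Q=\CP$ if $\epsilon=-$. It takes $H_2(S^2\times S^2)$ to the span of the classes of the two handles of $W_A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c$ be the clasp circle of $\Wh_\epsilon(a)$. Choose slightly larger tubular neighborhoods $V\subset V'\subset V''$ of $a$. Let $a_1\subset\partial V'$ be a Seifert longitude, placed on the side opposite to the band. Let $a_2\subset\partial V''$ be a meridian, placed away from the band. Give both curves the framing $0$ and put $A=a_1\cup a_2$. (This is the trick of Norman \cite{N}.)

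The knot $a$ is null-homologous in $H$, and the Whitehead pattern has winding number zero. Therefore $c$, $a_1$ and $a_2$ are null-homologous in $P$, and the only non-zero linking number among them is $lk(a_1,a_2)=\pm 1$. Let $W_c$, $W_A$ and $W$ be the traces of the surgeries on $M$ along $c$, $A$ and $c\cup A$. We compute $W$ in two ways.

Attach the handle along $c$ first. By (a), the arc $t$ can now be retracted to $t_0$ inside $V$ and the band, without meeting $A$. So the upper boundary of $W_c$ is $M_0$. In $P_0$ the curve $a_2$ is a $0$-framed meridian of $a_1$, and $a_1$ is null-homotopic. Sliding $a_1$ over $a_2$ changes any crossing of $a_1$ with itself and preserves the parity of its framing. In this way $A$ becomes a $0$-framed Hopf link in a ball. Hence
$$W\cong W_c\,\#\,(S^2\times S^2).$$
The same slides show that surgery on $A$ does not change the pair $(H,t_0)$ relative to $\partial H$.

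Now attach the handles along $A$ first. Consider the annulus in $V'$ between $a$ and $a_1$. After the surgery it is capped off by a disk in the new solid torus. So $a$ bounds an embedded disk $\Delta$, which induces the Seifert framing and misses $a_2$ and the band. The union of $V$ with a neighborhood of $\Delta$ is a ball, in which $a$ is a $0$-framed unknot. By (b), an isotopy in this ball makes $t$ trivial there and makes $c$ an unknot split from $t$. After that $t$ retracts along the band to $t_0$. By the last sentence of the previous paragraph, the upper boundary of $W_A$ is $M_0$. The curve $c$ is an unknot in a ball of $M_0$ with framing $-\epsilon$, so
$$W\cong W_A\,\#\,Q .$$
All the surgery curves are null-homologous in $P$, so both identifications with $M_0$ respect the framing of the arc.
\end{proof}

In particular $H_1(M)\cong H_1(M_0)$. Every spin structure $\s$ on $M$ extends over $W_A$, since the handles are attached along null-homologous knots with even framings. The resulting spin structure on $M_0$ agrees with $\s$ outside $P_0$, and we denote it by $\s$ as well.

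\begin{thm}\label{clasp}
Let $(M,\s)$ be a spin rational homology sphere which contains a clasp block of sign $\epsilon$. If $\epsilon=+$, there is a local map $\SWF(M,\s)\to\SWF(M_0,\s)$. If $\epsilon=-$, there is a local map $\SWF(M_0,\s)\to\SWF(M,\s)$.
\end{thm}

\begin{proof}
Let $\epsilon=+$. The spin cobordism $W_A$ has $\sigma=0$ and $b^+=1$. Theorem \ref{maps} gives a $G$-map
$$f:\SWF(M,\s)\to\Sigma^{\tR}\SWF(M_0,\s)$$
of degree $\pm1$ on the $G$-fixed sets.

Give $W_A\#\CPb$ the $\mathrm{Spin}^c$ structure which is the spin structure on $W_A$ and has $c_1^2=-1$ on $\CPb$. Under the diffeomorphism of Proposition \ref{two}, it becomes the sum of a structure $\ft$ on $W_c$ with $c_1(\ft)^2=-1$ and the spin structure on $S^2\times S^2$. Apply Theorem \ref{sum} to both sides. On the left we get $f$, regarded as an $S^1$-map, smashed with an equivalence. On the right we get zero. Hence $f$ is null-homotopic as an $S^1$-map.

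The cobordism $W_c$ is negative definite and $c_1(\ft)^2=\sigma(W_c)$. We identify its upper boundary with that of $W_A$ by the diffeomorphism of Proposition \ref{two}. Then $h=\Psi(W_c,\ft)$ is an $S^1$-map $\SWF(M,\s)\to\SWF(M_0,\s)$ of degree $\pm1$ on the fixed sets. Lemma \ref{divide} gives the local map.

If $\epsilon=-$, reverse the orientations of $W_A$ and $W_c$ and regard them as cobordisms from $M_0$ to $M$. Then $Q$ becomes $\CPb$, and the same argument applies.
\end{proof}

\subsection{}
Let $J$ be any knot and let $\epsilon_1,\dots,\epsilon_n$ be signs. Put
$$K_n=J,\qquad K_{i-1}=\Wh_{\epsilon_i}(K_i),\qquad K=K_0 .$$

\begin{thm}\label{doubles}
If both signs occur among $\epsilon_1,\dots,\epsilon_n$, then $K$ is Seiberg--Witten slice. If both signs occur among $\epsilon_2,\dots,\epsilon_n$, then moreover the Floer spectrum of every cyclic branched cover of $K$ is locally equivalent to $\SWF(S^3)$.
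\end{thm}

\begin{proof}
Fix $i$. Take a small ball $B$ disjoint from a tubular neighborhood of $K_i$, and push a finger of $K_{i-1}$ into $B$. Slide the clasps of the stages $1,\dots,i-1$ along $K_{i-1}$ into $B$. Let $H$ be the complementary ball, and put $a=K_i$ and $t=K_{i-1}\cap H$. Then $K\cap H$ consists of strands parallel to $t$. So $E_K$ contains a clasp block of sign $\epsilon_i$.

Replacing this block by $P_0$ unknots $K_{i-1}$, and therefore unknots $K$. That is, it changes $N(K)$ into $N(O)$. By Theorem \ref{clasp}, a positive stage gives a local map $\SWF(N(K))\to\SWF(N(O))$, and a negative stage gives one in the other direction.

For the second statement, note that $\Wh_{\epsilon_1}$ has winding number zero. So the $p$-fold branched cover of $K$ is a homology sphere containing $p$ disjoint copies of $E_{K_1}$. By the first statement, applied to $K_1$, we may replace these copies one at a time by the exterior of the unknot without changing the local equivalence class. The result is the $p$-fold branched cover of the unknot.
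\end{proof}

\begin{cor}
For every knot $J$, the invariants $\alpha,\beta,\gamma,\delta$ and $\kappa$ vanish on all $1/m$ surgeries on $\Wh_+(\Wh_-(J))$ and on $\Wh_-(\Wh_+(J))$. They also vanish on all cyclic branched covers of the Whitehead doubles of these two knots.
\end{cor}

\subsection{}
We now turn to Casson handles with arbitrary branching.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Suppose that the branch is positive. Embed $H_{T_n}$ in $S^3$ so that the solid torus at the end of the branch is a $0$-framed neighborhood of the right-handed trefoil. Make the other solid tori unknotted, untwisted and split from each other and from this one. Then $C_{T_n}$ is the $n$-fold iterated positive double $K$ of the trefoil. This knot has $\tau(K)=1$ (\cite{He}). Hence the correction term of $+1$ surgery on $K$ is $-2V_0(K)\neq0$ (\cite{HW}, \cite{NW}). The correction term is $2\delta$, by \cite{LM} and the graded isomorphism between monopole and Heegaard Floer homology. So $K$ is not Seiberg--Witten slice. For a negative branch take the mirror image.

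(2) The edges which can be reached from the root along negative edges alone form a subtree with no infinite branch. This subtree is finite, by K\"onig's lemma. Let $S_+$ be the set of positive edges which leave it. Then $S_+$ is finite, and every infinite branch of $T$ contains exactly one edge of $S_+$. Define a set $S_-$ of negative edges in the same way. Choose $n$ so large that no edge of $S_+\cup S_-$ lies in the last two stages of $T_n$.

Let $e\in S_+$, and let $T^e\subset T_n$ be the subtree carried by $e$. Put $H(e)=H'_{T^e}$ and $a=C_{T^e}$. Then $a$ is null-homotopic in $H(e)$, and $H(e)$ is null-homotopic in $H_{T_n}$. The knot $C_{T_n}$ meets $H(e)$ in strands parallel to an arc $t_e$, which is a band sum of a trivial arc with $\Wh_+(a)$. So the exterior of $t_e$ in $H(e)$ is a positive clasp block disjoint from $C_{T_n}$. The handlebodies $H(e)$, $e\in S_+$, are disjoint.

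Replace every arc $t_e$, $e\in S_+$, by the trivial arc. We claim that $C_{T_n}$ becomes an unknot in a ball. Argue downward from $S_+$ towards the root. At each vertex below $S_+$, every summand of the corresponding curve has either been removed or is the untwisted double of an unknot in a ball. So the curve itself is an unknot in a ball, which proves the claim.

Now let $L$ be a $T_n$-link, coming from a finite cover $\widetilde H$ of $H_{T_n}$. Each $H(e)$ lifts homeomorphically to $\widetilde H$. Therefore $E_L$ contains finitely many disjoint positive clasp blocks, and replacing all of them turns $L$ into the preimage of an unknot in a ball, which is the unlink $O$. The replacements are surgeries on curves which are null-homologous in the link exterior, so they preserve linking numbers and longitudes. In particular the linking numbers of $L$ vanish.

Make the replacements one at a time in $N(L)$, and compose the local maps given by Theorem \ref{clasp}. This gives a local map
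$$\SWF(N(L),\s)\to\SWF(N(O),\s).$$
In the same way $S_-$ gives a local map in the opposite direction. Both constructions leave the spin structure on $N$ unchanged, so they involve the same spin structure on $N(O)$.
\end{proof}

\subsection{}
The involutive knot Floer complex $(CFK(K),\iota_K)$ of \cite{HM} gives another obstruction which is not monotone under definite cobordisms. Here two blow-ups of the same sign can be used in place of $W_A$.

We use the following properties of Zemke's cobordism maps (\cite{Z1}, \cite{Z2}, \cite{Z3}). Let $F_\pm$ be the maps induced by a null-homologous concordance in $(S^3\times[0,1])\#\CPb$, in the two $\mathrm{Spin}^c$ structures with $c_1^2=-1$. They preserve both gradings, and they become isomorphisms on homology when the variables are inverted. They satisfy the composition law, and $\iota\circ F_+\simeq F_-\circ\iota$. When one end of the concordance is the unknot, they do not depend on the choice of the two dividing arcs, because any twisting can be moved to that end.

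\begin{thm}
Let $K$ be as in Theorem \ref{doubles}. If each sign occurs at least twice among $\epsilon_1,\dots,\epsilon_n$, then $(CFK(K),\iota_K)$ is locally equivalent to the complex of the unknot.
\end{thm}

\begin{proof}
Let $c$ and $c'$ be the clasp circles of two positive stages. By (a) and (b), blowing down either circle unknots $K$ and leaves the other circle as an unknot split from $K$. Let $F_\pm$ and $F'_\pm$ be the maps from $CFK(K)$ to the complex of the unknot given by attaching a $2$-handle along $c$ and along $c'$ respectively.

Attach both handles, in either order. The second handle gives a concordance from the unknot to itself in $(S^3\times[0,1])\#\CPb$. It induces the identity, since its map preserves the gradings and is non-zero on a complex of rank one. The composition law now gives $F_{\eta}\simeq F'_{\eta'}$ for all signs $\eta$ and $\eta'$. Hence $F_+\simeq F_-$. So $F_+$ commutes with $\iota$ up to homotopy, and it is a local map.

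Two negative stages give a local map from the complex of the unknot to $CFK(K)$, by turning the cobordisms around.
\end{proof}

\begin{rem}
A Casson tower of height four contains a locally flat core disk (\cite{CP}, improving \cite{F}). So in case (2) of Theorem \ref{main} the $T_n$-links are also topologically slice for large $n$.
\end{rem}

\begin{rem}
Theorem \ref{main} is about core disks, and not about the end of a Casson handle. Eli, Hom and Lidman \cite{EHL} use end Floer homology to construct exotic $\R^4$'s from unbranched Casson handles whose signs are eventually constant. Such a handle is exotic, although it falls under case (2) when both signs occur.
\end{rem}

\begin{rem}
Our results do not treat real or otherwise equivariant Seiberg--Witten theory, nor the recent obstructions from Khovanov homology in \cite{Sa} and \cite{Gr}. If the answer to \cite[Problem 1.38]{K} is affirmative, then no iterated double of the trefoil is slice. By Theorem \ref{doubles}, a proof of this has to use something other than the local classes of the manifolds $N(K)$, already for $K=\Wh_-(\Wh_+(T_{2,3}))$.
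\end{rem}

\end{document}
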